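# Controlled localization of interacting bosons in an unknown disordered lattice in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spatially uniform, time-dependent force can rescale the tunneling, the interaction and the disorder of a Bose-Hubbard chain independently and with either sign. The waveform depends neither on the disorder realization nor on the number of atoms. Its duration, amplitude and frequency grow only polynomially with the length of the chain. As a consequence, at any chemical potential, repulsion and disorder strength, one waveform carries the ground state of most realizations into the localized ground state of the atomic limit, with any prescribed fidelity. No assumption on the gap along the path is needed.

## I. Introduction

Steering a large quantum system with a few global fields is a central goal of cold-atom physics. Shaking an optical lattice is among the simplest such controls, since it exerts the same force on every atom. A fast sinusoidal force multiplies the tunneling by a Bessel function [1], and this effect has been used to turn a superfluid into a Mott insulator [2,3].

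Santos, Molina, Ortigoso and Rodríguez [4] extended the scheme to disordered chains. For five sites, they found numerically that a slow ramp of the force takes the ground state into a localized state, and they argued that large systems should behave similarly. Their control changes only the tunneling, so the ratio of disorder to interaction stays fixed. The same mechanism was later shown numerically to induce many-body localization [5].

The extension to large systems is delicate. Localized configurations that differ at distant sites can have exponentially narrow avoided crossings, which obstruct adiabatic following [6,7]. An experiment in the Bose-glass regime found no adiabatic time scale within its range [8].

Control theory has since provided other tools. Several global controls make bosons in a superlattice universal, with the efficiency left open [9]. Constructive or efficient schemes exist for fermions and spins [10–12], and a nonuniform drive tailored to the sample can undo Anderson localization [13]. These schemes assume that the static Hamiltonian is known. Uncertain parameters can be handled by chirped pulses for a single ladder of levels [14,15]. The closest precedent for our method is Demeter's use of three chirps to permute three levels cyclically and rephase them [16].

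Here we treat an interacting chain of arbitrary length, in an unknown potential, with the uniform force as the only control. We prove that the whole phase diagram can be reached in polynomial time. The central step is a many-body echo. Weak tunneling pulses applied at the interaction revivals [17] let a chirp act as if the atoms were free. The chirp permutes the sites in one cycle, and repeating it cancels the potential, as in dynamical decoupling [18]. We then synthesize a weak long-range tunneling that removes the narrow crossings. This last step follows the idea of opening a gap with a weak field, developed for spin systems in Refs. [19,20].

Section II introduces the model and the elementary operations. Section III states and proves the results and discusses their dependence on system size. Section IV contains the conclusions.

## II. Disordered Bose-Hubbard chain under a uniform force

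We consider $N$ bosons on an open chain of $L\ge2$ sites, with $\hbar$ and the bare tunneling set to one:

$$H(t)=H_0+F(t)X,\qquad H_0=-K+D,\qquad D=UQ+V. \tag{1}$$

Here $U>0$ and

$$K=\sum_{j=1}^{L-1}(a^\dagger_{j+1}a_j+{\rm h.c.}),\quad Q=\tfrac12\sum_jn_j(n_j-1),\quad V=\sum_jv_jn_j,\quad X=\sum_jj\,n_j .$$

There is no cutoff on site occupations. The random potential of Ref. [4] is

$$v_j=\tfrac W2\epsilon_j+C\left(j-\tfrac{L+1}2\right)^2, \tag{2}$$

where we take the $\epsilon_j$ independent and uniform on $[-1,1]$. Until Sec. III F, $v$ is an arbitrary unknown vector.

Fix $\Lambda\ge2$ such that $L,N,U,1/U,|v_j|\le\Lambda$. We write $O(x)$ for a quantity bounded by $\Lambda^\nu x$. The exponent $\nu$ is an absolute constant, which we increase a fixed number of times. Operator norms refer to a sector of fixed $N$, and propagators are compared up to an overall phase in each sector. The *cost* of a waveform $F$ is the largest of its duration, amplitude and shaking frequency.

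Since $Q$ has integer spectrum, the interaction drops out at the revival time $t_r=2\pi/U$:

$$e^{-it_rD}=e^{-it_rV}. \tag{3}$$

Let $\beta_j\in[0,2\pi)$ equal $t_r(v_{j+1}-v_j)$ modulo $2\pi$, and let $\zeta_j=\sqrt{2/(L+1)}\,\sin[\pi j/(L+1)]$. We use two conditions on the potential, which Sec. III F shows to be typical.

- **(R1)** The points $0,\beta_1,\dots,\beta_{L-1}$ have mutual distances at least $1/\Lambda$ on the circle.
- **(R2)** The number $v_*=\sum_j(-1)^{j-1}\zeta_j^2v_j$ satisfies $|v_*|\ge1/\Lambda$.

Every waveform below is a sequence of three kinds of segment.

1. *Waiting.* Setting $F=0$ gives $e^{-itH_0}$ for $t\ge0$.
2. *Kicks.* A force $-f/t_0$ applied for a time $t_0$ gives $e^{ifX}+O(t_0)$. The phase $f$ matters only modulo $2\pi$.
3. *Shaking.* Let $F=\xi\omega\cos\omega t$, where $\xi=2.404\ldots$ is the first zero of $\mathcal J_0$. In the moving frame the tunneling acquires the factor $e^{\pm i\xi\sin\omega t}$, whose mean vanishes [1,2]. One period therefore gives $e^{-2\pi iD/\omega}+O(\omega^{-2})$. An integer number of periods gives $e^{-itD}$, for any $t\ge0$, with error $O((1+t)/\omega)$.

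Errors add when segments are concatenated.

Call a Hermitian operator $A=A(v)$ with $\|A\|=O(1)$ *available* if the following holds. For every real $t$ and every $\delta\in(0,1)$, a waveform independent of $v$ and $N$, of cost at most $[\Lambda(1+|t|)/\delta]^\nu$, produces $e^{-itA}$ within $\delta$. Kicks make $X$ available. At this stage $D$ can only be run forward in time.

We need two standard tools, product formulas [21] and a discrete adiabatic theorem [22], in the following forms.

**Lemma 1.** If $A$ and $B$ are available, so are $-i[A,B]$ and $aA+bB$ for real $a,b=O(1)$.

*Proof.* Use

$$(e^{-itaA/n}e^{-itbB/n})^n=e^{-it(aA+bB)}+O(t^2/n),$$

$$(e^{-irA}e^{-irB}e^{irA}e^{irB})^n=e^{-t[A,B]}+O(t^{3/2}n^{-1/2}),\qquad r^2=t/n .$$

For $t<0$, exchange $A$ and $B$ in the second formula. A polynomially large $n$ suffices, with each factor produced to accuracy $\delta/8n$. ∎

**Lemma 2.** Let $G(f)$ be a smooth family of unitary matrices on an interval of length $\ell$, with $G',G''=O(1)$. Let $z(f)$ be a continuous simple eigenvalue, at distance at least $\gamma\in(0,1]$ from the others, with unit eigenvector $\chi(f)$. For points $f_1<\dots<f_n$ of the interval with spacing $\kappa$, up to a phase,

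$$G(f_n)\cdots G(f_1)\chi(f_1)=\chi(f_n)+O(\kappa\gamma^{-2}+\kappa\ell\gamma^{-3}).$$

*Proof.* Choose phases so that $\langle\chi|\chi'\rangle=0$, and let $\rho$ be the inverse of $G-z$ on $\chi^\perp$. Perturbation theory gives $\rho,\chi'=O(\gamma^{-1})$ and $\rho',\chi''=O(\gamma^{-2})$. Hence $y=z\rho\chi'$ satisfies $y=O(\gamma^{-2})$ and $y'=O(\gamma^{-3})$. Moreover,

$$G(\chi+\kappa y)=z(\chi+\kappa\chi'+\kappa y)=z\,[\chi(f+\kappa)+\kappa y(f+\kappa)]+O(\kappa^2\gamma^{-3}).$$

Iterate this at most $\ell/\kappa$ times and drop $\kappa y$ at both ends. ∎

## III. Adiabatic driving to localized states

The target Hamiltonians are

$$H'=-J'K+U'Q+\alpha V+F'X,\qquad |J'|,|U'|,|\alpha|,|F'|\le\Lambda, \tag{4}$$

with real coefficients.

**Theorem 1.** For every $H'$, real $t$ and $\delta\in(0,1)$, there is a waveform of cost at most $[\Lambda(1+|t|)/\delta]^\nu$ whose propagator is within $\delta$ of $e^{-itH'}$. The same waveform works for all $N\le\Lambda$ and all potentials satisfying (R1).

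For example, $\alpha=0$ removes the disorder, $U'=0$ removes the interaction, and $H'=-H_0$ reverses the many-body dynamics.

**Theorem 2.** Let $J',U'\ge0$ and $\delta\in(0,1)$. There is a waveform of cost at most $(\Lambda/\delta)^\nu$ that takes the ground state of $H_0$ to within $\delta$ of the ground state of $H'$. The same waveform works for all $v$ and $N$ such that (R1) and (R2) hold and the two end points, $H_0$ and $H'$, have gaps at least $1/\Lambda$ in the $N$-particle sector.

For random potentials at a given chemical potential, these hypotheses can all be verified.

**Theorem 3.** Fix $U,W>0$ and real $C,\mu$, and let $v$ be given by Eq. (2). For every $L\ge2$ and $\delta\in(0,1)$ there is a waveform of cost at most $(c_0L/\delta)^\nu$ with the following property. With probability at least $1-\delta$ over the disorder, it takes the ground state of $H_0-\mu\sum_jn_j$ to within $\delta$ of the Fock state that minimizes $UQ+V$ at the same particle number. The constant $c_0$ depends only on $U,W,C,\mu$.

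### A. Cyclic permutation of the sites

For an $L\times L$ unitary $u$, write $\hat u=u^{\otimes N}$, so that $\|\hat u-\hat u'\|\le N\|u-u'\|$. Call $u$ *cyclic* if, up to phases, it permutes the site states in a single cycle of length $L$.

**Lemma 3.** For every $\delta\in(0,1)$ there is a waveform of cost at most $(\Lambda/\delta)^\nu$, independent of $v$ and $N$, that produces $\hat u$ within $\delta$ whenever (R1) holds. Here $u$ is a cyclic unitary that depends on $v$ and $\delta$.

*Proof.* Take a small $s>0$ and set

$$P=\lceil2\pi s^{-5/2}\rceil,\qquad \kappa=2\pi/P,\qquad w=s^{3/4}.$$

For $f=0,\kappa,\dots,(P-1)\kappa$ in turn, wait for a time $s$, shake for a time $t_r-s$, and kick by $f$. We first take the segments to be exact.

*Reduction to one particle.* The symmetric product formula and Eq. (3) show that one step is

$$e^{ifX}e^{-i(t_r-s)D}e^{-isH_0}=e^{isD/2}\left[e^{ifX}e^{-it_rV}e^{isK}\right]e^{-isD/2}+O(s^3). \tag{5}$$

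The bracket equals $\hat g(f)$, where

$$g(f)=Z(f)e^{isk},\qquad Z(f)={\rm diag}(z_j),\qquad z_j=e^{i(jf-t_rv_j)},$$

and $k$ is the one-particle matrix of $K$. The outer factors in Eq. (5) cancel between consecutive steps. The full sequence thus equals the ordered product of the $\hat g(f)$, with error $O(s+Ps^3)=O(s^{1/2})$.

Let $\mathcal C$ be the set of real $f$ at which two of the $z_j$ coincide. It has at most $L^3$ points per period. Neighboring sites $j,j+1$ coincide only at $f=\beta_j$ modulo $2\pi$.

Call a connected component of $\{f\in[0,2\pi]:{\rm dist}(f,\mathcal C)\le w\}$ a *window*. There are $O(1)$ windows, each of length $O(w)$. Below, $s$ is smaller than a sufficiently high fixed power of $1/\Lambda$.

*Between windows.* Here $|z_j-z_l|\ge w/2$ for $j\ne l$, while $\|g-Z\|\le2s$. The eigenvalues of $g$ are therefore separated by at least $w/4$, and each eigenvector stays within $O(s/w)$ of one site state. By Lemma 2, the product over such an interval is a diagonal unitary up to

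$$O(s/w+\kappa w^{-3})=O(s^{1/4}).$$

*Inside a window.* Let $\beta_j$ be the bond phase closest to the window on the circle. By (R1), all other bond phases are at distance at least $1/(3\Lambda)$ from it. Write $k=k_j+k'$, where $k_j$ is the tunneling on bond $j$, and put $g_j=Ze^{isk_j}$.

The equation $Z^\dagger AZ-A=k'$ has the Hermitian solution

$$A_{lm}=\frac{k'_{lm}}{\bar z_lz_m-1},$$

with $A_{lm}=0$ where $k'_{lm}=0$. The denominators are bounded below, so $A,\partial_fA=O(1)$. Expanding to first order in $s$ gives

$$g=e^{isA}g_je^{-isA}+O(s^2).$$

The conjugations cancel between consecutive steps up to $O(s\kappa)$, and the window contains $O(w/\kappa)$ steps. Replacing $g$ by $g_j$ throughout the window therefore causes an error $O(s+s^2w/\kappa)=O(s^{1/4})$.

The matrix $g_j$ is diagonal except for its block on sites $j,j+1$. With $\varphi=(f-\beta_j)/2$, this block is a phase times

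$$e^{-i\varphi\sigma_z}e^{is\sigma_x}=\cos\varphi\cos s+i\,\mathbf n\cdot\boldsymbol\sigma,$$

$$\mathbf n=(\cos\varphi\sin s,\ \sin\varphi\sin s,\ -\sin\varphi\cos s).$$

Its two eigenvalues are separated by $2|\mathbf n|\ge2\sin s\ge s$. Lemma 2, applied to the block, gives adiabatic following with error $O(\kappa s^{-2}+\kappa ws^{-3})=O(s^{1/4})$.

At the first and last steps of the window, $|\sin\varphi|\ge w/4$, so $\mathbf n$ is within an angle $O(s/w)$ of the $z$ axis. The component $n_z$ changes sign exactly when the window contains $\beta_j$. Up to phases and an error $O(s^{1/4})$, the window thus exchanges sites $j$ and $j+1$ if it contains $\beta_j$, and acts trivially otherwise.

*The full sweep.* Each transposition $(j,j+1)$ occurs exactly once, in the order of the $\beta_j$. Before bond $j$ is used, no transposition has connected the sites to its left with those to its right. Each new transposition therefore merges two distinct cycles. After all $L-1$ of them, a single cycle remains.

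The total error is $O(s^{1/4})$. Take $s=(\delta/\Lambda^\nu)^4$ with $\nu$ large enough, and produce each segment to accuracy $\delta/6P$. ∎

### B. Refocusing the disorder

The permutation and the phases in $u$ are unknown, but they are the same each time the waveform is repeated. The matrix $u\,{\rm diag}(e^{-itv_j})$ is also cyclic. The $L$th power of a cyclic matrix is a multiple of the identity, because each site passes once through every nonzero entry. Since $\hat u$ commutes with $Q$, we obtain, up to a phase,

$$\left(\hat u\,e^{-itD}\right)^L=e^{-iLtUQ}. \tag{6}$$

*Proof of Theorem 1.* For $t\ge0$, the left side of Eq. (6) is produced by Lemma 3 and shaking. The right side is periodic in $t$, so $Q$ is available with both signs of time. Rearranging Eq. (6) gives, up to a phase,

$$e^{itD}=e^{iLtUQ}\left(\hat u\,e^{-itD}\right)^{L-1}\hat u . \tag{7}$$

Thus $D$ is available, and by Lemma 1 so is $V=D-UQ$.

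Alternating $e^{itD/n}$ with $e^{-itH_0/n}$ produces $e^{itK}$ for $t\ge0$. The opposite sign follows from $e^{i\pi X}Ke^{-i\pi X}=-K$. Hence $K,Q,V,X$ are all available, and Lemma 1 gives Eq. (4). ∎

### C. Long-range tunneling

**Lemma 4.** Under (R1), the operator

$$B=2v_*^2\sum_{j-l\ {\rm odd}}\zeta_j\zeta_l\,a_j^\dagger a_l \tag{8}$$

is available.

*Proof.* In terms of standing-wave modes,

$$K=\sum_{m=1}^L2\cos\frac{\pi m}{L+1}\,b_m^\dagger b_m,\qquad b_1=\sum_j\zeta_ja_j,\qquad b_L=\sum_j(-1)^{j-1}\zeta_ja_j .$$

The coefficient of $b_1^\dagger b_L$ in $V$ is $v_*$. In $e^{itK}Ve^{-itK}$ this term oscillates at the largest frequency, $\Omega=4\cos[\pi/(L+1)]$. All other frequencies are lower by at least $12/(L+1)^2$. Therefore

$$\frac2\tau\int_0^\tau\cos(\Omega t+\theta)\,e^{itK}Ve^{-itK}dt=A_\theta+O(1/\tau),$$

where $A_\theta=v_*(e^{-i\theta}b_1^\dagger b_L+{\rm h.c.})$.

Replace the integral by a Riemann sum with $n$ terms, at an error $O(\tau/n)$. The exponential of each term is a product $e^{itK}e^{-irV}e^{-itK}$, which Theorem 1 provides. Taking $\tau$ and $n$ polynomially large and applying the product formula to the sum shows that $A_\theta$ is available. Lemma 1 then gives

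$$-\tfrac i2[A_0,A_{\pi/2}]=v_*^2\,(b_1^\dagger b_1-b_L^\dagger b_L)=B.\qquad ∎$$

The unknown potential enters $B$ only through a square, so the sign of this tunneling is known. We have $\|B\|\le Nv_*^2\le\Lambda^3$. Under (R2), every amplitude in Eq. (8) is at least $\Lambda^{-\nu}$.

### D. The gap along the path

We need an auxiliary gap estimate that, unlike those of Refs. [19,20], applies to bosons at fixed particle number. The proof uses the pairing representation behind random-loop models [23], together with a two-point maximum principle in the spirit of Ref. [24].

**Lemma 5.** Let $H=\sum_{jl}h_{jl}a_j^\dagger a_l+UQ$ with $U\ge0$. Let $h$ be real and symmetric, with nonpositive off-diagonal entries forming a connected graph. Denote the $N$-particle ground energy and gap by $E_N$ and $\Delta_N$. For $N\ge1$:

(a) $\Delta_N\ge E_{N+1}+E_{N-1}-2E_N$.

(b) If $h_{jl}\le-J_*<0$ whenever $j-l$ is odd, then $\Delta_N\ge J_*^4/(2\Gamma^3)$, where $\Gamma=4N\|h\|+2UN^2$.

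*Proof.* We use symmetric wave functions of the particle positions. By the Perron-Frobenius theorem, each ground state $\psi_N$ is unique and strictly positive. Let $\psi_N^*$ be a real first excited state.

*Two copies.* Take $2N$ labeled particles with positions $x_i$ and colors $c_i=\pm1$. Define

$$\mathsf t_{ik}=\tfrac12(1-c_ic_k),\qquad \mathsf s_{ik}=\tfrac12(c_i-c_k).$$

Let $\phi,\phi'$ be eigenfunctions with energies $E,E'$ whose particle numbers add up to $2N$. Put $\mathcal F(x,c)=\phi(x_+)\phi'(x_-)$, where $x_\pm$ lists the positions of the particles of color $\pm$. Set $\mathcal F=0$ if the color counts do not match. Then

$$\Big[\sum_ih_i+U\sum_{i<k}\delta_{x_ix_k}(1-\mathsf t_{ik})\Big]\mathcal F=(E+E')\mathcal F. \tag{9}$$

If $x_i=x_k$, then $\mathcal F$ is unchanged by exchanging $c_i$ and $c_k$.

Let $M$ be a pairing of the $2N$ labels in which one ordered pair $(p,q)$ is marked. Let $\chi_M(c)$ be the product of a weight on the marked pair and of $\mathsf t_{ik}$ over all unmarked pairs. We form $Y(x,M)=\sum_c\chi_M(c)\mathcal F(x,c)$ in three cases:

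| $Y$ | $\phi,\ \phi'$ | Weight on the marked pair |
|---|---|---|
| $\Psi$ | $\psi_N,\ \psi_N$ | $\mathsf t_{pq}$ |
| $\Theta$ | $\psi_N^*,\ \psi_N$ | $\mathsf s_{pq}$ |
| $\Phi$ | $\psi_{N+1},\ \psi_{N-1}$ | $1$ if $c_p=c_q=+1$, otherwise $0$ |

The functions $\Psi$ and $\Phi$ are strictly positive. By the exchange symmetry, $\Theta=0$ whenever $x_p=x_q$.

*The function $\Theta$ is not identically zero.* Given a coloring with $N$ plus signs, pair each plus with a minus. The indicator functions of this coloring and of its opposite are $\prod(\mathsf t\pm\mathsf s)/2$. Their difference is a combination of products with an odd number of factors $\mathsf s$. The identity

$$\mathsf s_{12}\mathsf s_{34}=\mathsf t_{14}\mathsf t_{23}-\mathsf t_{13}\mathsf t_{24}$$

reduces each such product to a combination of products with a single $\mathsf s$. Thus $\Theta\equiv0$ would imply $\mathcal F(x,c)=\mathcal F(x,-c)$. That would make $\psi_N^*$ proportional to $\psi_N$, which is false.

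*A closed equation.* Suppose $\{i,k\}$ is not a pair of $M$. Name the two labels so that $k$ belongs to an unmarked pair $\{k,k'\}$. Define $M^{ik}$ by replacing $i$ with $k'$ in the pair that contains $i$, keeping any mark and order, and replacing $\{k,k'\}$ with $\{i,k\}$.

Let $c^{ik}$ be $c$ with $c_i$ and $c_k$ exchanged. In all three cases,

$$\mathsf t_{ik}\,[\chi_M(c)+\chi_M(c^{ik})]=\chi_{M^{ik}}(c).$$

Indeed, when $c_i\ne c_k$, exactly one of the two orders gives $k$ the color opposite to $c_{k'}$, and that order gives $i$ the color $c_{k'}$. Consequently $\sum_c\chi_M\mathsf t_{ik}\mathcal F=\frac12Y(x,M^{ik})$ when $x_i=x_k$.

Define a matrix $\mathcal M$ on the states $y=(x,M)$ by

$$(\mathcal MY)(x,M)=\sum_ih_iY(x,M)+U\sum_{\{i,k\}\notin M}\delta_{x_ix_k}\left[Y(x,M)-\tfrac12Y(x,M^{ik})\right].$$

Its off-diagonal entries are nonpositive. Multiply Eq. (9) by $\chi_M$ and sum over colors. The pairs belonging to $M$ contribute no interaction, except for the marked pair in $\Phi$. We obtain

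$$\mathcal M\Psi=2E_N\Psi,\qquad \mathcal M\Theta=(2E_N+\Delta_N)\Theta,$$

$$\mathcal M\Phi=(E_{N+1}+E_{N-1}-U\delta_{x_px_q})\Phi. \tag{10}$$

*Part (a).* Scale $\Theta$ so that $\Theta/\Phi$ has maximum $1$, attained at $y_0$. At this point $x_p\ne x_q$. The function $\Phi-\Theta$ is nonnegative and vanishes at $y_0$, so $[\mathcal M(\Phi-\Theta)](y_0)\le0$. By Eq. (10), this is the assertion.

*Part (b).* For $y'\ne y$, define the rates

$$r(y,y')=-\mathcal M(y,y')\Psi(y')/\Psi(y)\ge0 .$$

Their sum over $y'$ is $\mathcal M(y,y)-2E_N\le\Gamma$. If $y'$ is obtained by moving one particle between sites of opposite parity, then $r(y,y')r(y',y)\ge J_*^2$. Hence $r(y,y')\ge r_0:=J_*^2/\Gamma$ for such a move.

Let $\mathcal P$ be the stochastic matrix with off-diagonal entries $r/\Gamma$. By Eq. (10), the ratio $R=\Theta/\Psi$ satisfies $\mathcal PR=(1-\Delta_N/\Gamma)R$. Rescale so that $\max R=R(y_0)=1$.

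Starting from $y_0$, one or two of the moves just described bring particle $p$ to the site of particle $q$, where $R=0$. If one move suffices, then $1-\Delta_N/\Gamma\le1-r_0/\Gamma$. Otherwise,

$$(1-\Delta_N/\Gamma)^2=(\mathcal P^2R)(y_0)\le1-(r_0/\Gamma)^2 .$$

In both cases $\Delta_N\ge r_0^2/(2\Gamma)$. ∎

### E. Adiabatic following

*Proof of Theorem 2.* Put $\lambda=\Lambda^{-4}/4$ and interpolate linearly along the three legs

$$H_0\ \longrightarrow\ H_0-\lambda B\ \longrightarrow\ H'-\lambda B\ \longrightarrow\ H' .$$

Since $\lambda\|B\|\le1/(4\Lambda)$, the gap on the first and last legs is at least $1/(2\Lambda)$. On the middle leg the interaction is nonnegative, and all off-diagonal one-particle entries are nonpositive. Those joining sites of opposite parity are at most $-\Lambda^{-\nu}$, by (R2). Lemma 5(b) bounds the gap below by a fixed power of $1/\Lambda$.

Parametrize a leg by $H(f)$, $0\le f\le1$. Choose $t_0=\Lambda^{-\nu}$ so that $t_0\|H(f)\|\le1$ for all allowed $v$ and $N$. The ground-state eigenvalue of $G(f)=e^{-it_0H(f)}$ is then separated from the others by at least $t_0/2$ times the gap.

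By Lemma 2, applying $G(f)$ on a grid of spacing $\kappa$ follows the ground state with error $O(\kappa)$. Theorem 1 and Lemmas 1 and 4 produce each $G(f)$ at polynomial cost, uniformly in $f$. Take $1/\kappa$ to be an integer of order $\Lambda^\nu/\delta$, and produce each step to accuracy $\delta\kappa/12$. None of these choices depends on $v$ or $N$. ∎

### F. Random potentials

*Proof of Theorem 3.* We apply Theorem 2 with $H'=UQ+V$ and $\eta=1/\Lambda$. Here $c_0$ denotes a constant depending only on $U,W,C,\mu$.

*Particle number.* Let $N$ minimize $E_N-\mu N$. The case $N=0$ is trivial. The bounds $E_N-\mu N\le0$ and $Q\ge N^2/(2L)-N/2$ give

$$N\le L\left[1+2\left(|\mu|+2+\max_j|v_j|\right)/U\right]\le c_0L^3 .$$

*Regularity and final gap.* The ground state of $H'$ fills the $N$ lowest of the energies $v_j+Un$, with $n=0,1,\dots$. Its gap is at least $\eta$ provided $U\ge\eta$ and each $v_j-v_l$, $j\ne l$, is at distance at least $\eta$ from $U\mathbb Z$.

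Together with (R1) and (R2), this gives fewer than $2L^2$ conditions. Each requires an affine function of the $\epsilon_j$ to stay at distance $\eta$ from $U\mathbb Z$, from $2\pi\mathbb Z$, or from zero. In these three cases, some $\epsilon_j$ has a coefficient of modulus $W/2$, $\pi W/U$, or at least $W/(2L)$, respectively. Conditioning on the other variables shows that each condition fails with probability at most $c_0L\eta$.

*Initial gap.* Minimality of $N$ gives $E_{N+1}-E_N\ge\mu\ge E_N-E_{N-1}$. By Lemma 5(a), $\Delta_N<\eta$ therefore implies

$$\mu\le E_{N+1}-E_N\le\mu+\eta . \tag{11}$$

Fix $N$. Shifting all $v_j$ by $a$ shifts $E_{N+1}-E_N$ by $a$. Thus Eq. (11) holds on a set of length at most $\eta$ in $a$ along each line $v+a(1,\dots,1)$.

The vector $v$ is uniform on a cube of side $W$. Every such line enters the cube through one of $L$ faces, each of area $W^{L-1}$. The map from the entry point and $a$ to the cube has unit Jacobian. Hence Eq. (11) has probability at most $L\eta/W$.

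Summing over $N\le c_0L^3$ and over the earlier conditions gives a total failure probability at most $c_0L^4\eta$. Choose $\Lambda=c_0L^4/\delta$, enlarging $c_0$ so that $\Lambda$ also bounds $L,N,U,1/U$ and $|v_j|$. Theorem 2 completes the proof. ∎

The final Fock state has a diagonal one-particle density matrix and a flat momentum distribution, the signatures of localization used in Ref. [4]. Continued shaking preserves it for a time $t$ with additional error $O((1+t)/\omega)$. Commensurate and noncommensurate fillings require no separate treatment.

### G. System size considerations

No waveform can work for all potentials in a time independent of $L$, even if it is tailored to the sample. The force commutes with $X$, so $|d\langle X\rangle/dt|\le2N$ for every $F$. Take $N=L/2$ and a very weak increasing potential. The initial ground state is nearly reflection symmetric, while the final one fills the left half of the chain. Thus $\langle X\rangle$ must change by about $L^2/8$, which takes a time of at least about $L/8$.

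Our upper bounds are polynomials of high degree, which we have not optimized. They establish the scaling within the model and do not give a ready experimental sequence. In particular, the shaking frequency grows with $L$, whereas in a real lattice it is limited by higher bands. The length of the chain and the ratio of interaction to tunneling must be known.

Two questions remain open. First, at a prescribed particle number, Theorem 2 depends on the gap of the initial Hamiltonian. We have shown that this gap is typically at least inverse polynomial only when the chemical potential is prescribed. Second, we have proved no bound for the plain sinusoidal ramp of Ref. [4]. Our waveform avoids its possible narrow crossings by following a different path.

## IV. Conclusions

A uniform force gives independent control of the tunneling, the interaction and the disorder in a Bose-Hubbard chain, although the disorder is unknown and no site is addressed. The mechanism is a chirp synchronized with the interaction revivals, which permutes the sites cyclically and allows the potential to be refocused.

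The same force generates a long-range tunneling of known sign that keeps the gap polynomially large. Controlled localization, previously demonstrated numerically for five sites along lines of constant $W/U$, therefore holds in polynomial time for chains of any length, and the control extends across the whole phase diagram. Since the waveform is independent of the realization and of the atom number, it acts simultaneously on an array of chains of the same length with different potentials and fillings.
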